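# Knotted tori in the 2-metastable dimension: a short proof of the finiteness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the following result of M. Cencelj, D. Repovš and M. Skopenkov.

**Theorem.** *Let $p+\frac43q+2<m<p+\frac32q+2$ and $m>2p+q+2$. There are infinitely many isotopy classes of smooth embeddings $S^p\times S^q\to S^m$ if and only if $4$ divides $q+1$ or $p+q+1$.*

Once a disc spanning $S^p\times *$ is added to the embedded torus, the complement is always the same handlebody. Finiteness follows by counting the ways to glue this handlebody in. The infinite families are made explicitly from Brieskorn knots. We need neither a group structure on embeddings nor a classification of knots or links.

## 1. Introduction

The Knotting Problem asks for the isotopy classes of embeddings of a given manifold into $S^m$. We consider its coarsest form: are there finitely many classes? All manifolds, embeddings and isotopies are smooth.

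**Knots.** For $m>q+2$, Haefliger showed that there are infinitely many knots $S^q\to S^m$ exactly when $4\mid q+1$ and $m<\frac32q+2$ [Hae66A].

**Links.** In codimension at least $3$, Haefliger placed the group of links in an exact sequence with homotopy groups of wedges of spheres [Hae66C]. Crowley, Ferry and M. Skopenkov deduced a finiteness criterion from it [CFS14].

**Knotted tori.** These are embeddings $S^p\times S^q\to S^m$; the case $p=0$ is allowed. Our subject is the following theorem.

**Theorem 1.1** [CRS12, Theorem 1.2]. *Let $p+\frac43q+2<m<p+\frac32q+2$ and $m>2p+q+2$. There are infinitely many isotopy classes of embeddings $S^p\times S^q\to S^m$ if and only if $4$ divides $q+1$ or $p+q+1$.*

**Earlier proofs.** The original proof introduces a $\beta$-invariant of almost embeddings and establishes its completeness by surgery on double point manifolds. It then combines four exact sequences with Haefliger's theorem on knots.

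M. Skopenkov later proved a more general criterion by relating tori to links and framed knots [SkM15]; A. Skopenkov refined this relation [SkA15]. That route needs the group structure on knotted tori, a geometric exact sequence, and the results of [CFS14], which rest on both of Haefliger's papers.

The proof below uses none of these ingredients. It does not even use that concordance implies isotopy. The results it quotes are general classical theorems, stated in §2. The strongest is the simply connected surgery sequence; in the earlier proofs surgery enters through Haefliger's theorems.

**Sources of the ideas.** Studying embeddings by surgery on the complement goes back to Browder and Wall [Bro68, Wa70]; for links see Habegger [Hab86]. Lemma 3.1 is the easy half of A. Skopenkov's Standardization Lemma [SkA15, Lemma 2.1]. The sum of Whitehead products in Lemma 4.1 appears in [Hae66C], and its rational surjectivity is the starting point of [CFS14]. Our treatment of the top cell is a special case of [BB58]. Proposition 5.1 is due to Hughes and Melvin [HM85]; the use of their knots in higher codimension appears in [ES03]. We prove what we need of these results.

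**Organization of the paper.** In §2 we state the Extension Theorem 2.1, which concerns a single handlebody. In §3 we identify the complement of a knotted torus with this handlebody. Theorem 2.1 is proved in §4 and Theorem 1.1 in §5. Some remarks are collected in §6.

## 2. The main idea

**Notation.** Put $T=S^p\times S^q$ and
$$n=p+q,\qquad l=m-n-1,\qquad k=m-q-1=l+p .$$
The hypotheses of Theorem 1.1 are assumed throughout. They say that $l\ge p+2$ and $2l-1\le q\le 3l-4$. Hence
$$3\le l\le k<q\le n\le m-4,\qquad l+1<q,\qquad n<2l+k-2. \tag{$*$}$$

**The handlebody.** Let
$$H=(S^l\times D^{n+1})\,\natural\,(S^k\times D^{q+1}),\qquad P=\partial H=(S^l\times S^n)\,\#\,(S^k\times S^q),\qquad W=S^l\vee S^k .$$
Let $w:W\to P$ be given by the spheres $S^l\times *$ and $S^k\times *$, and let $\iota:P\to H$ be the inclusion. Then $\iota w$ is a homotopy equivalence.

**Extension Theorem 2.1.** *If $4$ divides neither $q+1$ nor $n+1$, then the diffeomorphisms of $P$ that extend to diffeomorphisms of $H$ form a subgroup of finite index in $\operatorname{Diff}P$.*

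**Sketch of the proof of Theorem 1.1.** Span $S^p\times *$ by a disc, and take a neighborhood of the torus together with this disc. There are finitely many possible neighborhoods, and the complement is always $H$. By Theorem 2.1 there are finitely many essentially different gluings of the two pieces.

If $4\mid q+1$, we multiply the round $S^p$ by codimension two knots. If $4\mid n+1$, we tie such knots in the standard torus. In both cases the Smale invariant distinguishes infinitely many of the resulting tori.

**Classical results used.** Besides general position, Alexander duality, the h-cobordism and signature theorems, and Bott's isomorphism $\pi_{4j-1}(SO)\cong\mathbb Z$, we need the following.

**(A) Rational homotopy of spheres and orthogonal groups** (see [Ser53]). The groups $\pi_i(S^d)$ are finitely generated. The space $\pi_*(S^d)\otimes\mathbb Q$ is spanned by the identity class and, for even $d$, its Whitehead square. In particular, $\pi_i(S^d)$ is finite if $i\ne d$ and $4\nmid i+1$. The group $\pi_{4j-1}(SO_d)$ is finite for $d\le 2j$. Only finitely many oriented vector bundles of a given rank over a given sphere have zero rational Euler and Pontryagin classes.

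**(B) Hilton's theorem** [Hil55]. Let $x\in\pi_l(W)$ and $y\in\pi_k(W)$ be the classes of the inclusions. Composition with the basic Whitehead products
$$x,\quad y,\quad [x,y],\quad [x,[x,y]],\quad [y,[x,y]],\quad\dots$$
identifies $\pi_i(W)$ with the direct sum of the groups $\pi_i$ of their domain spheres. From the fourth on, these spheres have dimension at least $2l+k-2$.

**(C) Alteration on the top cell.** Let $K=K_0\cup D^d$ be a complex and let $Y$ be simply connected. The group $\pi_d(Y)$ acts on $[K,Y]$ by altering maps on a ball inside $D^d$. The orbits are the nonempty fibers of the restriction $[K,Y]\to[K_0,Y]$.

**(D) Surgery** [Bro72; Wa70, Ch. 10]. Let $M$ be a compact simply connected $m$-manifold, $m\ge6$. Let $\mathcal S(M)$ be the set of homotopy equivalences $h:M'\to M$ from compact manifolds that restrict to diffeomorphisms of the boundaries. Here $h_1$ and $h_2$ are identified if $h_1\simeq h_2d$ rel boundary for some diffeomorphism $d$. There is an exact sequence
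$$L_{m+1}\to\mathcal S(M)\xrightarrow{\ \eta\ }[M/\partial M,\,G/O]\xrightarrow{\ \theta\ }L_m ,$$
in which $L_{m+1}$ acts by connected sum with homotopy spheres. Alteration on the top cell by $\zeta\in\pi_m(G/O)$ adds $\theta(\zeta)$ to the value of $\theta$.

There are finitely many homotopy $m$-spheres [KM63]. Hence the fibers of $\eta$ and the kernel of $\theta:\pi_m(G/O)\to L_m$ are finite. The space $G/O$ is simply connected, and $\pi_i(G/O)$ is finite for $4\nmid i$.

**(E) Brieskorn knots** [Bri66, Mil68]. For $j\ge2$ and $i\ge1$, the equation $z_0^3+z_1^{6i-1}+z_2^2+\dots+z_{2j}^2=0$ defines a homotopy $(4j-1)$-sphere in $S^{4j+1}$. It bounds a compact oriented hypersurface in $S^{4j+1}$ of signature $\pm8i$. For infinitely many $i$ it is diffeomorphic to $S^{4j-1}$.

## 3. The complement

In this section we cut $S^m$ into a neighborhood of the torus and a copy of $H$. No divisibility assumption is made.

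**Definition of a standardized embedding.** Write $S^m=(\mathbb R^{k+1}\times\mathbb R^q)\cup\infty$, with $S^p\subset\mathbb R^{p+1}\subset\mathbb R^{k+1}$. Identify a hemisphere of $S^q$ with the unit disc $D^q\subset\mathbb R^q$. Put
$$B=2D^{k+1}\times D^q,\qquad \Delta=D^{p+1}\times0\subset B .$$
An embedding $f:T\to S^m$ is *standardized* if $f^{-1}B=S^p\times D^q$ and $f$ is the inclusion on this set.

**Standardization Lemma 3.1.** *Every embedding $f:T\to S^m$ is isotopic to a standardized one.*

*Proof.* Up to isotopy, $f|_{S^p\times D^q}$ is determined by the sphere $f|_{S^p\times0}$ with its normal $q$-frame. The sphere is unknotted because $m\ge2p+2$. The frame is unique up to homotopy because the Stiefel manifold $V_{m-p,q}$ is $l$-connected and $l>p$. So we may assume that $f$ is the inclusion on $S^p\times D^q$.

Since $(p+1)+n<m$, a small isotopy moves the rest of the torus off $\Delta$. Then $f^{-1}(U\times\varepsilon D^q)=S^p\times\varepsilon D^q$ for some neighborhood $U$ of $D^{p+1}$ in $\mathbb R^{k+1}$ and some $\varepsilon>0$. It remains to stretch $U$ over $2D^{k+1}$, keeping $D^{p+1}$ fixed, and to stretch $\varepsilon D^q$ to $D^q$ in both $\mathbb R^q$ and $S^q$. ∎

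**Definition of $N_f$ and $C_f$.** Let $f$ be standardized. Choose a closed tubular neighborhood of $fT$ whose part in $B$ is the product of $D^q$ with a fixed tubular neighborhood of $S^p$. Let $N_f$ be its union with $B$, with corners rounded. This is a regular neighborhood of $fT\cup\Delta$. Put $C_f=S^m-\operatorname{Int}N_f$.

A *meridian* of an embedding $f$ is the boundary $S^l\to S^m-fT$ of a small normal disc.

**Complement Lemma 3.2.** *For standardized embeddings $f$:*

(a) *The pairs $(N_f,\ f:T\to N_f)$ fall into finitely many classes under orientation-preserving diffeomorphism.*

(b) *The manifold $C_f$ is diffeomorphic to $H$.*

(c) *Each meridian induces an injection $\pi_q(S^l)\to\pi_q(S^m-fT)$.*

*Proof.* (a) The pair is determined by the normal bundle of $f$ with its trivialization over $S^p\times D^q$. This amounts to a bundle of rank $l+1$ over
$$T/(S^p\times D^q)\simeq S^q\vee S^n .$$
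Its Euler class vanishes since $l+1<q$. Its rational Pontryagin classes vanish since $T$ is stably parallelizable and the cohomology of the quotient injects into that of $T$. By (A) there are finitely many such bundles.

(b) Consider two disjoint spheres in $\partial N_f$. The first is the boundary $S^l$ of the normal disc at a point $(s,t)\in T$ with $t\notin D^q$. The second is $S^k=\partial(2D^{k+1})\times0$. Both bound embedded discs in $S^m$, so their normal bundles are trivial. Push the spheres into $\operatorname{Int}C_f$, thicken them, and join them by a tube. This gives a copy of $H$ in $\operatorname{Int}C_f$.

Take $s'\in S^p$ different from $s$. The reduced homology of $N_f\simeq T/(S^p\times D^q)$ has the basis $[T]$, $[s'\times S^q]$. The disc bounded by $S^l$ meets $fT$ transversely in one point and misses $f(s'\times S^q)$. The disc bounded by $S^k$ meets $f(s'\times S^q)$ transversely in one point. By Alexander duality the two spheres form a basis of $\widetilde H_*(C_f)$. Thus $H\subset C_f$ is a homology isomorphism.

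The manifold $N_f$ is the ball $B$ with handles of indices $q,n$, and $H$ is a ball with handles of indices $l,k$. All these indices lie between $3$ and $m-4$. Hence $\partial N_f$, $\partial H$ and $C_f-\operatorname{Int}H$ are simply connected. By excision and duality, $C_f-\operatorname{Int}H$ is an h-cobordism. It is therefore a collar.

(c) By the proof of (b), a meridian is the inclusion of a wedge summand into $W\simeq C_f\simeq S^m-(fT\cup\Delta)$. So it is injective on $\pi_q$ as a map to this space. A generic homotopy of a $q$-sphere in $S^m-fT$ misses $\Delta$, because $(q+1)+(p+1)<m$. ∎

By Lemma 3.1, assertion (c) holds for all embeddings $T\to S^m$.

## 4. Extension of diffeomorphisms

In this section we prove Theorem 2.1, so we assume that $4$ divides neither $q+1$ nor $n+1$.

Up to homotopy, $P$ has the cell structure
$$P\simeq(W\vee S^q\vee S^n)\cup_{[y,u]+[x,v]}D^{m-1},$$
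where $u$ and $v$ are the inclusions of the suitably oriented spheres $S^q$ and $S^n$. Call a map $r:P\to W$ a *retraction* if $rw\simeq\operatorname{id}$.

**Retraction Lemma 4.1.** *There are finitely many homotopy classes of retractions $P\to W$.*

*Proof of Theorem 2.1 modulo Lemma 4.1.* Let $E\subset\operatorname{Diff}P$ be the subgroup in the theorem. Let $E'\supset E$ be the subgroup of those $\varphi$ for which $\iota\varphi\simeq h\iota$ for some homotopy equivalence $h:H\to H$.

(1) *$E'$ has finite index in $\operatorname{Diff}P$.* By the cell structure, $w$ and $\iota$ are homology isomorphisms in degrees below $q$. The spaces $W$ and $H$ have no homology in the remaining degrees, since $k<q$. So $e_\varphi=\iota\varphi w:W\to H$ is a homotopy equivalence for every $\varphi\in\operatorname{Diff}P$, and $r_\varphi=e_\varphi^{-1}\iota\varphi$ is a retraction.

If $r_\varphi\simeq r_\psi$, then $\iota\psi\varphi^{-1}\simeq e_\psi e_\varphi^{-1}\iota$, and so $\psi\varphi^{-1}\in E'$. By Lemma 4.1 there are finitely many cosets.

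(2) *The set $\mathcal S(H)$ is finite.* The dual handle decomposition of $H$ shows that $H/P$ has the homotopy type of a complex with three cells besides the base point, of dimensions $q+1$, $n+1$ and $m$. The groups $\pi_{q+1}(G/O)$ and $\pi_{n+1}(G/O)$ are finite. So by (C) the set $[H/P,G/O]$ consists of finitely many orbits of $\pi_m(G/O)$. By (D), $\theta$ has finitely many zeros on each orbit, and $\eta$ has finite fibers.

(3) *$E$ has finite index in $E'$.* By the homotopy extension property, each $\varphi\in E'$ extends to a homotopy equivalence $h_\varphi:H\to H$, which represents an element of $\mathcal S(H)$. If $h_\varphi$ and $h_\psi$ represent the same element, then $h_\varphi\simeq h_\psi d$ rel $P$ for a diffeomorphism $d$ of $H$. Hence $\psi^{-1}\varphi=d|_P\in E$. By (2) there are finitely many cosets. ∎

*Proof of Lemma 4.1.* (1) *The cells $S^q$ and $S^n$.* For a retraction $r$ put $a=r_*u\in\pi_q(W)$ and $b=r_*v\in\pi_n(W)$. Since $r$ is defined on the top cell,
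$$[y,a]+[x,b]=0 .$$

Let $i$ be $q$ or $n$. Then $k<i<2l+k-2$ by $(*)$, and $4\nmid i+1$. By (A) and (B), the space $\pi_i(W)\otimes\mathbb Q$ is spanned by $[x,y]$ if $i=k+l-1$, and is zero otherwise. So rationally $a=\alpha[x,y]$ and $b=\beta[x,y]$, where a coefficient is taken to be zero if the dimensions do not match. The relation becomes
$$\alpha\,[y,[x,y]]+\beta\,[x,[x,y]]=0 .$$
These are distinct basic products, so $\alpha=\beta=0$. Thus $a$ and $b$ are torsion elements of finitely generated groups. Hence retractions have finitely many restrictions to $W\vee S^q\vee S^n$ up to homotopy.

(2) *The top cell.* By (C) it remains to show that the stabilizer of a retraction $r$ has finite index in $\pi_{m-1}(W)$.

We claim that the stabilizer contains $[y,c]$ for every $c\in\pi_{q+1}(W)$. Deform $r$ so that on the tubular neighborhood $S^k\times D^q\subset P$ it is the projection to $S^k$ followed by $y$. Take a ball $D^{q+1}\subset\operatorname{Int}(D^q\times I)$.

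By the definition of the Whitehead product, $y\vee c:S^k\vee S^{q+1}\to W$ extends over $S^k\times S^{q+1}$ minus an open ball, and the extension represents $\pm[y,c]$ on the boundary of that ball. Pull the extension back by the collapse $S^k\times D^{q+1}\to S^k\times S^{q+1}$. On $S^k\times\partial D^{q+1}$ the result agrees with the constant homotopy of $r$.

Together they define a map to $W$ from $P\times I$ minus an open ball. It equals $r$ on both ends and represents $\pm[y,c]$ on the boundary of the hole. Joining the hole to $P\times1$ by a tunnel gives a homotopy from $r$ to $r$ altered by $\pm[y,c]$. This proves the claim. The same argument with $S^l\times D^n\subset P$ shows that the stabilizer contains $[x,c']$ for every $c'\in\pi_{n+1}(W)$.

By (A) and (B), $\pi_{m-1}(W)$ is finitely generated and is rationally spanned by iterated Whitehead products of $x$ and $y$. These have length at least two, since $m-1>k$. By the Jacobi identity each of them is a linear combination of products $[y,c]$ and $[x,c']$. So the stabilizer has finite index. ∎

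## 5. The finiteness criterion

In this section we prove Theorem 1.1. The infinite families are detected by the following invariant.

**Definition of the Smale invariant.** Let $M$ be a sphere or the torus $T$. Its *standard* stable parallelization is the one given by the round sphere, or by the product of two round spheres. An embedding $f:M\to\mathbb R^d$ with a normal framing $\xi$ gives another stable parallelization. We orient all framings so that the two induce the same orientation. Their difference is an element $\gamma(f,\xi)$ of the abelian group $[M,SO]$.

This element is preserved by framed isotopy and by the inclusion $\mathbb R^d\subset\mathbb R^{d+1}$. Twisting $\xi$ by a map $g:M\to SO_{d-\dim M}$ adds to it the stable class $\operatorname{st}g$.

**Proposition 5.1** (cf. [HM85]). *For $j\ge2$ there are framed embeddings $\kappa_1,\kappa_2,\dots:S^{4j-1}\to\mathbb R^{4j+1}$ with pairwise distinct Smale invariants $\gamma_1,\gamma_2,\dots\in\pi_{4j-1}(SO)\cong\mathbb Z$.*

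*Proof.* Take a knot from (E) that is diffeomorphic to $S^{4j-1}$, and let $V\subset\mathbb R^{4j+1}$ be the hypersurface it bounds. Frame the knot by its normal in $V$ and the normal to $V$. The resulting stable parallelization extends over $V$, while the standard one extends over $D^{4j}$.

Hence the stable tangent bundle of $V\cup D^{4j}$ is the pullback, under a map of degree one, of the bundle over $S^{4j}$ whose clutching class is the Smale invariant. By the signature theorem, the Smale invariant determines the signature of $V$. By (E) this signature takes infinitely many values. ∎

*Proof of Theorem 1.1.* (1) *Case when $4$ divides neither $q+1$ nor $n+1$.* By Lemmas 3.1 and 3.2(a), it suffices to consider standardized embeddings $f$ whose pairs $(N_f,f)$ are diffeomorphic to one fixed pair $(N,\ T\subset N)$. For each such $f$ choose an orientation-preserving diffeomorphism $F_f:N\to N_f$ extending $f$. By Lemma 3.2(b) choose a diffeomorphism $c_f:C_f\to H$, and identify $\partial N$ with $P$ once and for all. Put
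$$\varphi_f=c_fF_f|_P\in\operatorname{Diff}P .$$

Suppose that $\varphi_{f'}\varphi_f^{-1}$ extends to a diffeomorphism $d$ of $H$. Then $F_{f'}F_f^{-1}:N_f\to N_{f'}$ and $c_{f'}^{-1}dc_f:C_f\to C_{f'}$ agree on the common boundary. After an adjustment in a collar, they give an orientation-preserving diffeomorphism of $S^m$ taking $f$ to $f'$. By the disc theorem, its restriction to a ball containing $fT$ is isotopic to the inclusion. So $f$ and $f'$ are isotopic.

Thus the isotopy class of $f$ is determined by the coset of $\varphi_f$. By Theorem 2.1 there are finitely many cosets.

(2) *A remark on the other two cases.* Let $(f,\xi)$ and $(f',\xi')$ be framed embeddings $T\to\mathbb R^m$ such that $f$ and $f'$ are isotopic in $S^m$. By general position the isotopy misses $\infty$. It carries $\xi'$ to a framing $\xi g$ of $f$, where $g:T\to SO_{l+1}$. Therefore
$$\gamma(f',\xi')-\gamma(f,\xi)=\operatorname{st}g. \tag{$**$}$$
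Note also that $n\ge q\ge5$, so $j\ge2$ in both cases below.

(3) *Case when $q+1=4j$.* Let $f_i$ be the product of the round sphere and $\kappa_i$:
$$f_i:S^p\times S^q\to\mathbb R^{p+1}\times\mathbb R^{q+2}\subset\mathbb R^{m-1}\subset\mathbb R^m .$$
This is possible because $m\ge n+4$. Let $\xi_i$ be the product framing completed by constant vectors, the last of which is normal to $\mathbb R^{m-1}$. The restriction of $\gamma(f_i,\xi_i)$ to $*\times S^q$ is $\gamma_i$. Suppose that $f_i$ and $f_{i'}$ are isotopic, and take $g$ as in (2).

Push $f_i(*\times S^q)$ off the torus along the last vector of $\xi_i$. The resulting sphere lies in an open half-space that misses $f_iT$, so it is null-homotopic in the complement of $f_iT$. The same holds for $(f_{i'},\xi_{i'})$, and hence, by the isotopy, for $(f_i,\xi_ig)$.

Use $\xi_i$ to identify the normal sphere bundle of $f_i$ over $*\times S^q$ with $S^q\times S^l$. The push-offs along $\xi_i$ and $\xi_ig$ are the graphs of a constant map and of the last column $\bar g:S^q\to S^l$ of $g|_{*\times S^q}$. Their difference in $\pi_q(S^q\times S^l)$ is $(0,\bar g)$. So the composition of $\bar g$ with a meridian is null-homotopic. By Lemma 3.2(c), $\bar g$ itself is null-homotopic.

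It follows that $g|_{*\times S^q}$ comes from $\pi_q(SO_l)$. This group is finite by (A), because $q\ge2l-1$ gives $l\le2j$. By $(**)$, the element $\gamma_{i'}-\gamma_i\in\mathbb Z$ has finite order. Hence $i=i'$.

(4) *Case when $n+1=4j$ and $p\ge1$.* (For $p=0$ this is case (3).) Let $(f_i,\xi_i)$ be the framed connected sum in $\mathbb R^m$ of the standard torus and $\kappa_i$. The summation changes the stable parallelization only on a disc, so $\gamma(f_i,\xi_i)=\gamma_i\circ\rho$, where $\rho:T\to T/(S^p\vee S^q)=S^n$ is the collapse.

For any map $g$ from $T$ to a topological group, the map
$$(s,t)\mapsto g(s,t)\,g(*,t)^{-1}g(*,*)\,g(s,*)^{-1}$$
equals $1$ on $S^p\vee S^q$. So it defines an element $\hat g$ of the $n$-th homotopy group. The operation $g\mapsto\hat g$ is homotopy invariant, commutes with stabilization, and sends $\delta\circ\rho$ to $\delta$ for every $\delta\in\pi_n(SO)$.

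If $f_i$ and $f_{i'}$ are isotopic, then $(**)$ gives $\gamma_{i'}-\gamma_i=\operatorname{st}\hat g$ with $\hat g\in\pi_n(SO_{l+1})$. This group is finite by (A), because $n\ge q+1\ge2l$ gives $l+1\le2j$. Hence $i=i'$. ∎

## 6. Concluding remarks

(i) *The 2-metastable restriction.* Apart from giving $l\ge3$, the inequality $m>p+\frac43q+2$ is used only in step (1) of Lemma 4.1. There it keeps the basic products of length three or more out of $\pi_q(W)$ and $\pi_n(W)$.

(ii) *Finer information.* Our argument decides finiteness only. It does not recover the exact sequence for the $\beta$-invariant [CRS12, Theorem 2.1], or the ranks and orders of the groups of knotted tori obtained in [SkM15, SkA15].
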